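\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{How a simulation over-estimates a mean queue-length\\ in a Jackson network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average of a single queue over a run of length $T$ exceeds its steady-state mean by $r$ with probability roughly $\exp(-K\sqrt{rT})$. This paper determines what happens to a queue inside a network. For regenerative networks that satisfy a sample path Large Deviation Principle (LDP), we obtain logarithmic asymptotics for the error in the integrated queue-length at every scale between $\sqrt T$ and $T^2$, with $K$ given by a variational problem.

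We then solve that problem for every station of every stable open Jackson network, with arbitrary feedback. The answer is
\[
K=2\Big(\int_0^{\log(\mu_i/\lambda_i)}h_i(\eta)\,d\eta\Big)^{1/2},
\]
where $-h_i(\eta)$ is the value of a finite dimensional convex program. The most likely path to the error is unique up to a shift in time, and is explicit. The observed station has one long, concave busy period. Other stations may be filled beforehand in order to feed it, and may fill again as it empties.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider an open Jackson network with stations $1,\dots,d$. External arrivals to station $j$ are Poisson with rate $\nu_j\ge0$, services are exponential with rate $\mu_j$, and a served customer moves to $l$ with probability $P_{jl}$, where $P_{jj}=0$. The outside world is node $0$, with $\mu_0=\sum_j\nu_j$ and $P_{0j}=\nu_j/\mu_0$. We assume that the graph on $\{0,\dots,d\}$ with edges $\{(j,l):P_{jl}>0\}$ is strongly connected, and that the throughputs $\lambda_j=\nu_j+\sum_{l\ge1}\lambda_lP_{lj}$ satisfy $\lambda_j<\mu_j$. The queue-length vector $Q(t)$ starts at zero. A simulation estimates the steady-state mean $m_i=\lambda_i/(\mu_i-\lambda_i)$ of station $i$ by
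\[
\overline Q_i(T):=\frac1T\int_0^TQ_i(t)\,dt .
\]

For a single queue, Meyn \cite{Meyn06} showed that the probability of over-estimating the mean by a fixed amount is not exponentially small. Duffy and Meyn \cite{DM10} traced this to one long excursion of the reflected random walk and found its concave shape. Blanchet, Glynn and Meyn \cite{BGM13} proved that the M/M/1 error probability has a Weibull tail, and argued that this should be expected of more general queueing systems. Later work treats the area under a busy period \cite{DM14,PW18}, Brownian storage \cite{ADM14}, and a sample path LDP for general light-tailed increments \cite{BBRZ}. All of these results concern one queue.

For Jackson networks, the sample path LDP is known \cite{AD99,IR00,Puh07}, and the piecewise linear paths that lead to a large \emph{queue-length} have been studied in depth (see \cite{FM05,Puh26} and references therein). We know of no corresponding result for a large \emph{simulated mean}. Although $Q_i$ has the stationary law of an M/M/1 queue, in the presence of feedback it is not a Markov process, and its busy periods are dependent.

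\medskip

To state the main result, put $\kappa_j:=\log(\mu_j/\lambda_j)$. Every vector in $\R^d$ is given a zeroth coordinate equal to $0$. Define
\[
s_j(\theta):=\sum_{l=0}^dP_{jl}e^{\theta_l-\theta_j}-1,\qquad 0\le j\le d,
\]
and
\begin{equation}
\label{eq:h}
h_i(\eta):=-\min\Big\{\mu_0s_0(\theta)+\mu_is_i(\theta)+\sum_{j\ne0,i}\mu_js_j(\theta)^+\ :\ \theta_i=\eta,\ \ 0\le\theta_j\le\kappa_j\text{ for }j\ne i\Big\}.
\end{equation}
This is a convex program in $d-1$ variables.

\begin{theorem}
\label{thm:main}
For every station $i$ and every $r>0$,
\[
\lim_{T\to\infty}\frac1{\sqrt T}\log\Prob\{\overline Q_i(T)\ge m_i+r\}=-K_i\sqrt r,
\qquad
K_i=2\Big(\int_0^{\kappa_i}h_i(\eta)\,d\eta\Big)^{1/2}.
\]
\end{theorem}

For a single queue, $K=2(-\int\Lambda)^{1/2}$, where $\Lambda$ is the cumulant generating function of the net input and the integral is over $\{\Lambda\le0\}$ \cite{DM14}. Theorem~\ref{thm:main} says that the rest of the network can be replaced by an effective input with $\Lambda=-h_i$. The smallest network with feedback already shows that the answer depends on the other stations. Let $w(\kappa):=(e^\kappa+1)\kappa-2(e^\kappa-1)$, so that an isolated M/M/1 queue has $K^2=4\lambda w(\kappa)$.

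\begin{proposition}
\label{prop:two}
Suppose that customers arrive to station $1$ at rate $\nu$. After service they leave with probability $1-\alpha$, and otherwise visit station $2$ and return to station $1$. If $\Delta:=\kappa_1-\kappa_2>0$, then
\[
K_1^2/4=\nu\,w(\kappa_1)+\mu_2\big(w(\Delta)+\kappa_2(e^{\Delta/2}-1)^2\big).
\]
Along the most likely path, station $2$ fills first and then empties into station $1$. It fills a second time as station $1$ drains.
\end{proposition}

The main difficulty is that busy periods of station $i$ can help one another. One busy period leaves fluid elsewhere in the network, and while station $i$ is empty that fluid may move, at little or no cost, to a place where it feeds the next one. The natural verification argument then fails (Section~\ref{sec:loop}). Instead, we prove by a maximum principle that the adjoint variables of any optimal path are monotone. This bounds $\partial K_i/\partial\mu_i$ from below, and integrating the bound from $\mu_i=\lambda_i$ gives the formula.

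Several ingredients are borrowed. The reduction to regeneration cycles follows \cite{BGM13,BBRZ}. Time reversal is a classical tool for Jackson networks \cite{Kelly79}. Stations that are empty but never idle are the ``bridges'' of \cite{FM05}. Comparing a solution with itself at two different times is the doubling of variables used for viscosity solutions \cite{CIL92}.

Section~\ref{sec:ldp} reduces the error probability of a general network to a variational problem. Section~\ref{sec:paths} solves that problem for Jackson networks and identifies the conditional behavior of the queues. Section~\ref{sec:examples} contains examples, including the proof of Proposition~\ref{prop:two}.

\section{Large deviations for the simulated mean of a network}
\label{sec:ldp}

In this section $Q$ is any c\`adl\`ag process in $\R_+^d$ with $Q(0)=0$, and $F:\R^d_+\to\R_+$ is continuous with $F(bx)=bF(x)$ for $b\ge0$.

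\begin{assumption}
\label{ass:regen}
The process $Q$ is regenerative, with i.i.d.\ cycles that begin at the origin. The cycle lengths $\xi_1,\xi_2,\dots$ satisfy $\E e^{c\xi_1}<\infty$ for some $c>0$.
\end{assumption}

\begin{assumption}
\label{ass:ldp}
For each $L>0$, the paths $Q^n(t):=Q(nt)/n$ satisfy the LDP at speed $n$ in the Skorohod space $D[0,L]$, with a good rate function $I$. It equals $\int_0^L\cL(\psi,\dot\psi)\,dt$ if $\psi$ is absolutely continuous with $\psi(0)=0$, and $+\infty$ otherwise. Here $\cL\ge0$ and $\cL(bx,v)=\cL(x,v)$ for $b>0$.
\end{assumption}

Assumption~\ref{ass:ldp} is known for a range of Markovian networks \cite{DE95,AD99}. For Jackson networks, Assumption~\ref{ass:regen} follows from the Lyapunov function of \cite{FMMS93}. Define
\[
K(F):=\inf\Big\{I(\psi):\ L>0,\ \int_0^LF(\psi)\,dt\ge1\Big\},
\]
and suppose that $K=K(F)$ is finite. Replacing $\psi$ by $b\psi(\cdot/b)$ multiplies $I$ by $b$ and the area $\int F(\psi)$ by $b^2$. Hence every path satisfies
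\begin{equation}
\label{eq:iso}
I(\psi)\ge K\Big(\int F(\psi)\,dt\Big)^{1/2}.
\end{equation}

\begin{lemma}
\label{lem:exist}
Every path satisfies $I(\psi)\ge c\,|\{t:\psi(t)\ne0\}|$. The infimum $K$ is positive, and is attained by a path that is non-zero on $(0,L)$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ on $(0,L)$ and let $\delta>0$. If $Q^n$ is close enough to $\psi$, then one cycle covers $[n\delta,n(L-\delta)]$. The expected number of cycles begun by time $nL$ is $O(n)$, so
\begin{equation}
\label{eq:tube}
e^{-n(I(\psi)+o(1))}\le O(n)\,\Prob\{\xi_1\ge n(L-2\delta)\}.
\end{equation}
Thus $I(\psi)\ge cL$. Summing over the excursions of a general path from the origin gives the first claim.

The square root is subadditive. So a path of area at least one has an excursion whose ratio of cost to the square root of area is no larger than its own cost. Hence $K$ is approached by single excursions of unit area, and these have bounded length. By the contraction principle they extend at no cost to a common interval. Goodness of $I$ gives a minimizer, from which we again select one excursion. Its cost is positive by the first claim.
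\end{proof}

Let $Z_k$ be the integral of $F(Q)$ over the $k$th cycle. Put $m:=\E Z_1/\E\xi_1$, $Y_k:=Z_k-m\xi_k$ and $\omega^2:=\E Y_1^2/\E\xi_1$.

\begin{theorem}
\label{thm:general}
Under Assumptions~\ref{ass:regen} and~\ref{ass:ldp}, the following hold.
\begin{enumerate}
\item[(i)] $\log\Prob\{Z_1>x\}\sim-K\sqrt x$ as $x\to\infty$.
\item[(ii)] If $T\to\infty$, $a/\sqrt T\to\infty$ and $a/T^2\to0$, then
\[
-\log\Prob\Big\{\int_0^TF(Q(t))\,dt\ge mT+a\Big\}\sim\min_{0\le b\le a}\Big\{\frac{(a-b)^2}{2\omega^2T}+K\sqrt b\Big\}.
\]
In particular, for $a=rT$ the right side is asymptotic to $K\sqrt{rT}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the upper bound in (i), apply the LDP with $L$ large to
\[
\Prob\{Z_1>n^2\}\le\Prob\{\xi_1>Ln\}+\Prob\Big\{\int_0^LF(Q^n)\,dt\ge1\Big\}.
\]
For the lower bound, take the minimizer of Lemma~\ref{lem:exist} and $\eps>0$. For small $\delta$, the cycle that appears in \eqref{eq:tube} has area above $(1-\eps)n^2$. Therefore $e^{-n(K+o(1))}\le O(n)\Prob\{Z_1>(1-\eps)n^2\}$.

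By (i) and Assumption~\ref{ass:regen}, $Y_1$ is centered, has all moments, and satisfies $\log\Prob\{Y_1>x\}\sim-K\sqrt x$. For such variables, with $\Sigma_n:=Y_1+\dots+Y_n$ and $x/\sqrt n\to\infty$,
\begin{equation}
\label{eq:nagaev}
-\log\Prob\{\Sigma_n\ge x\}\sim\min_{0\le b\le x}\Big\{\frac{(x-b)^2}{2n\E Y_1^2}+K\sqrt b\Big\}.
\end{equation}
This is \cite[Theorems 1--3]{BKLP}, applied along subsequences on which $x/n^{2/3}$ converges in $[0,\infty]$. It goes back to Nagaev \cite{Nag69}.

Let $S_t:=\int_0^t(F(Q)-m)\,ds$ and $n_\pm:=\lceil(1\pm\eps)T/\E\xi_1\rceil$. Consider the event that time $T$ does not fall between the ends of cycles $n_-$ and $n_+$, or that $m\xi_k>\eps a$ for some $k\le n_+$. Its probability is at most $\exp(-c'\min(T,a))$, which is negligible at the scale $\sqrt a$. Off this event, since $F\ge0$,
\[
\min_{0\le k\le n_+}\Sigma_k-\eps a\le S_t\le\max_{0\le k\le n_+}\Sigma_k+\eps a\qquad\text{for all }t\le T.
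\]
The right inequality, the maximal inequality $\Prob\{\max_{k\le n}\Sigma_k\ge x\}\le2\Prob\{\Sigma_n\ge x-(2n\E Y_1^2)^{1/2}\}$ and \eqref{eq:nagaev} give the upper bound on the probability in (ii) as $\eps\downarrow0$.

The left inequality and Kolmogorov's inequality give $\Prob\{S_t\ge-2\eps a\}\ge1/2$ for all $t\le T$, once $T$ is large. Regeneration at the end of cycle $n_-$ then yields
\[
2\Prob\{S_T\ge a\}\ge\Prob\{\Sigma_{n_-}\ge(1+2\eps)a\}-e^{-c'T},
\]
and \eqref{eq:nagaev} gives the lower bound.
\end{proof}

\section{Most likely network paths to a large simulated mean}
\label{sec:paths}

We return to the Jackson network and fix a station $i$. Let $F(x)=x_i$, $K=K(F)$, $h=h_i$ and $k=\int_0^{\kappa_i}h$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} once we show that $K=2\sqrt k$.

A \emph{control} $(f,\varphi)$ consists of a flow $f_{jl}\ge0$ on each edge and a busy fraction $\varphi_j\in[0,1]$ for each server, with $\varphi_0=1$. It is \emph{admissible} at $x\in\R^d_+$ if $\varphi_j=1$ whenever $x_j>0$. Its velocity and cost rate are
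\[
v_j=\sum_l(f_{lj}-f_{jl}),\qquad
\Gamma(f,\varphi)=\sum_{j,l}\ell(f_{jl},\varphi_j\mu_jP_{jl}),\qquad
\ell(a,b):=a\log\frac ab-a+b .
\]
By \cite{AD99,IR00,Puh07}, where it appears in this or a dual form, Assumption~\ref{ass:ldp} holds with $\cL(x,v)$ equal to the minimum of $\Gamma$ over the admissible controls with velocity $v$. The paths of zero cost are the solutions of the fluid model. From each initial point there is exactly one, the \emph{drain}, and it reaches the origin in finite time \cite{CM91}. We may therefore work with compactly supported paths on $\R$. A \emph{minimizer} is such a path with $\int\psi_i\,dt=1$ and $I(\psi)=K$. The \emph{reversed network} has the same $\lambda_j$ and $\mu_j$, and routing $\tilde P_{jl}=\lambda_lP_{lj}/\lambda_j$, where $\lambda_0=\mu_0$.

It is convenient to give each station two adjoint variables. A \emph{state} is a pair $\sigma=(p,q)$ of vectors in $\R^d$ with $p\le q$. States are ordered coordinatewise. For $j\ge1$, define
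\[
A_j:=\log\sum_{l=0}^dP_{jl}e^{p_l},\qquad
B_j:=-\log\sum_{l=0}^d\frac{\mu_lP_{lj}}{\mu_j}e^{-q_l},\qquad
M_j:=\frac{A_j+B_j}2 .
\]
These are non-decreasing and $1$-Lipschitz functions of $\sigma$ in the supremum norm. The control of a state is $\varphi_j=e^{p_j-q_j}$, $f_{jl}=\mu_jP_{jl}e^{p_l-q_j}$. With $H^\varphi:=\sum_{j=0}^d\varphi_j\mu_js_j$, its velocity is $v=\nabla H^\varphi(p)$, and
\begin{equation}
\label{eq:vel}
v_j=\mu_j\big(e^{p_j-B_j}-e^{A_j-q_j}\big),\qquad \Gamma=p\cdot v-H^\varphi(p).
\end{equation}
Note that $v_j$ has the sign of $p_j+q_j-2M_j$. Put
\[
U(\sigma):=-s_i(p)=1-e^{A_i-p_i},
\]
which is the fraction by which server $i$ is slowed. Let $\Pi_j$ be the projection onto $[0,\kappa_j]$. Let $G:=\sum_{n\ge0}P^n$, with $P$ restricted to $\{1,\dots,d\}$.

\begin{proposition}
\label{prop:eff}
For each $\eta\in[0,\kappa_i]$ there is a unique state $e(\eta)=(p,q)$ with $0\le p\le q\le\kappa$, $p_i=q_i=\eta$ and
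\begin{equation}
\label{eq:fix}
p_j=\min(A_j,\Pi_jM_j),\qquad q_j=\max(B_j,\Pi_jM_j)\qquad\text{for }j\ne i .
\end{equation}
It is non-decreasing and $1$-Lipschitz in $\eta$. Let $V(\eta)$ be its velocity.
\begin{enumerate}
\item[(i)] For $j\ne i$: if $V_j>0$ then $p_j=q_j=0$, and if $V_j<0$ then $p_j=q_j=\kappa_j$.
\item[(ii)] The vector $p$ is the unique minimizer in \eqref{eq:h}, $h(\eta)=-H^\varphi(p)$, and $h'=-V_i$.
\item[(iii)] $U(e(\eta))\ge0$, and $g/G_{ii}\le h\le g$, where $g(\eta):=(e^\eta-1)(\mu_ie^{-\eta}-\lambda_i)$.
\end{enumerate}
\end{proposition}

In particular, $h$ is concave, vanishes at $0$ and $\kappa_i$, and is positive in between. For $0\le t\le T^*:=\kappa_i/\sqrt k$, put $\eta(t):=\kappa_i-t\sqrt k$ and
\begin{equation}
\label{eq:psistar}
\psi^*_i(t):=\frac{h(\eta(t))}{\sqrt k},\qquad
\psi^*_j(t):=\int_t^{T^*}V_j(\eta(s))^-\,ds+\int_0^tV_j(\eta(s))^+\,ds\quad(j\ne i).
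\end{equation}
After $T^*$, let $\psi^*$ follow the drain. For $t>0$, let $\psi^*(-t)$ be the drain of the reversed network started at $\psi^*(0)$.

\begin{theorem}
\label{thm:var}
$K=2\sqrt k$, and the minimizers are exactly the time shifts of $\psi^*$.
\end{theorem}

\begin{theorem}
\label{thm:cond}
Let $r,\eps>0$ and $n=\sqrt{rT}$. As $T\to\infty$,
\[
\Prob\Big\{\inf_{s}\sup_{0\le t\le T}\Big|\frac{Q(t)}n-\psi^*\Big(\frac{t-s}n\Big)\Big|>\eps\ \Big|\ \overline Q_i(T)\ge m_i+r\Big\}\to0 .
\]
\end{theorem}

The proofs occupy the rest of this section.

\subsection{States and a maximum principle}

Say that a state \emph{fits} $x$ if $p_j=q_j$ whenever $x_j>0$, and
\begin{equation}
\label{eq:bal}
p_j=\min(A_j,M_j),\qquad q_j=\max(B_j,M_j)\qquad\text{whenever }x_j=0 .
\end{equation}
For example, $(0,\kappa)$ fits $x=0$ and has velocity zero.

\begin{lemma}
\label{lem:state}
Suppose that $v_j=0$ whenever $x_j=0$. There is a unique state that fits $x$ and has velocity $v$, and its cost rate is $\cL(x,v)$. In the reversed network, the state for $(x,-v)$ is $(\kappa-q,\kappa-p)$, and $\tilde\cL(x,-v)=\cL(x,v)-\kappa\cdot v$.
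\end{lemma}

\begin{proof}
By convex duality, $\cL(x,v)=\min_\varphi\sup_\theta(\theta\cdot v-H^\varphi(\theta))$. Every $\theta\ne0$ increases along some edge, so $\max_\varphi H^\varphi$ is superlinear. The minimax theorem gives a saddle point $(p,\varphi)$. That is, $v=\nabla H^\varphi(p)$, and $\varphi$ maximizes $H^\varphi(p)$ among admissible choices.

If $\varphi_j=0$, then $v_j=0$ and $j$ has no inflow, so $\varphi_l=0$ for every predecessor $l$ of $j$. Tracing back to node $0$ gives a contradiction. So we may set $q_j=p_j-\log\varphi_j$. For $x_j=0$, maximality says that $p_j\le A_j$, with equality if $p_j<q_j$. Together with $v_j=0$, this is equivalent to \eqref{eq:bal}. Thus the saddle points are exactly the fitting states with velocity $v$. Saddle points form a product set and $H^\varphi$ is strictly convex, so $p$ is unique. The linear traffic equations at the empty stations then determine $\varphi$.

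For the state $(\kappa-q,\kappa-p)$ of the reversed network, direct substitution gives $\tilde A_j=\kappa_j-B_j$, $\tilde B_j=\kappa_j-A_j$, $\tilde\varphi=\varphi$ and $\tilde f_{lj}=f_{jl}$. So it fits $x$ and has velocity $-v$. Finally, $\Gamma=p\cdot v-\sum f_{jl}+\sum\varphi_j\mu_j$, and $p=q$ on the support of $v$.
\end{proof}

Thus every path has a measurable state $\sigma(t)$, defined for almost every $t$. Reversing a compactly supported path does not change its cost, so the reversal of a minimizer is a minimizer for the reversed network.

\begin{lemma}
\label{lem:max}
Let $\mathcal C$ be a bounded family of pairs of states $(\sigma,\sigma')$. Write $\Delta$ for the value of a quantity at $\sigma$ minus its value at $\sigma'$, and take suprema over $\mathcal C$. Suppose that, for each $j$,
\[
\sup\Delta p_j\le\sup\max(\Delta A_j,\Delta M_j,0),\qquad
\sup\Delta q_j\le\sup\max(\Delta B_j,\Delta M_j,0).
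\]
Then $\sigma\le\sigma'$ for every pair.
\end{lemma}

\begin{proof}
Let $\delta$ be the largest of the numbers $\sup\Delta p_j$ and $\sup\Delta q_j$, and suppose that $\delta>0$. Then $\Delta A_j,\Delta B_j\le\delta$. If $\sup\Delta p_j=\delta$, the hypothesis forces $\sup\Delta A_j=\delta$. Since the states are bounded, this forces $\sup\Delta p_l=\delta$ for every $l$ with $P_{jl}>0$. Following edges to node $0$, where $\Delta p_0=0$, gives a contradiction. If $\sup\Delta q_j=\delta$, follow edges backwards instead.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
If $p\ge0$ and $q\le\kappa$, then $A_j\ge0$ and, by the traffic equations, $B_j\le\kappa_j$. So the right side of \eqref{eq:fix} is a monotone, $1$-Lipschitz map that preserves $0\le p\le q\le\kappa$. Iterating it from zero gives a fixed point that is non-decreasing and $1$-Lipschitz in $\eta$. Lemma~\ref{lem:max} gives uniqueness.

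If $A_j\le B_j$, then $(p_j,q_j)=(A_j,B_j)$ and $V_j=0$. Otherwise $p_j=q_j=\Pi_jM_j\le A_j$, and $V_j$ has the sign of $\Pi_jM_j-M_j$. This proves (i). It also shows that $s_j(p)\ge0$ for $j\ne0,i$, with equality if $\varphi_j<1$. So the objective in \eqref{eq:h} dominates the strictly convex function $H^\varphi$ and agrees with it at $p$. By (i), every $\theta$ that is feasible for $\eta'$ satisfies
\[
H^\varphi(\theta)\ge H^\varphi(p)+V\cdot(\theta-p)\ge H^\varphi(p)+V_i\,(\eta'-\eta),
\]
strictly unless $\theta=p$. As $V$ is continuous, (ii) follows.

For any state, put $y_j=e^{p_j}-1$ and $u_j=y_j-(Py)_j$ for $j\ge1$. The traffic equations give
\begin{equation}
\label{eq:bilinear}
-H^\varphi(p)=\sum_{j\ge1}(\mu_je^{-q_j}-\lambda_j)u_j .
\end{equation}
For $e(\eta)$, the terms with $j\ne i$ are non-positive and $u_i\le y_i$, so $h\le g$. Moreover, $y=Gu$ gives $y_i\le G_{ii}u_i$, so $U=e^{-\eta}u_i\ge0$.

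For the lower bound, solve $y_i=e^\eta-1$ and $y_j=\min((Py)_j,e^{\kappa_j}-1)$, $j\ne i$, by monotone iteration. Then $\theta=\log(1+y)$ is feasible, with $s_j(\theta)\ge0$ for $j\ne0,i$. In \eqref{eq:bilinear} for the state $(\theta,\theta)$, only the $i$th term is non-zero. Again $u_i\ge y_i/G_{ii}$, so $h\ge g/G_{ii}$.
\end{proof}

We can now bound $K$ from above. On $[0,T^*]$ we have $\dot\psi^*=V(\eta(t))$. Suppose that $\psi_j^*(t)>0$ with $j\ne i$. Then either $p_j=\kappa_j$ at a later time or $q_j=0$ at an earlier time. In both cases $p_j=q_j$ at time $t$, because $e$ is monotone. So the control of $e(\eta(t))$ is admissible. The area on $[0,T^*]$ is $1$, and by \eqref{eq:vel} and Proposition~\ref{prop:eff} its cost is
\begin{equation}
\label{eq:cost}
\int_0^{T^*}\big(p\cdot V+h(\eta(t))\big)\,dt=-\kappa\cdot\psi^*(0)+\sqrt k+\sqrt k .
\end{equation}
By Lemma~\ref{lem:state}, the part before time $0$ costs $\kappa\cdot\psi^*(0)$. Hence
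\begin{equation}
\label{eq:upper}
K\le I(\psi^*)\le2\sqrt k .
\end{equation}

\subsection{The structure of a minimizer}

By Lemma~\ref{lem:exist}, minimizers exist. Fix one, $\psi$, with state $\sigma(t)=(p(t),q(t))$. Outside the support of $\psi$ the state is $(0,\kappa)$. Put
\[
\vartheta:=K/2,\qquad \tau(t):=|\{s\le t:\psi_i(s)>0\}| .
\]
A \emph{busy period} of $j$ is a component of $\{\psi_j>0\}$. We use three ways of modifying a path.

\emph{Pushing.} Add a small flow $b$ along a chain of edges from $j$ to $l$, keeping $\varphi$ fixed. This moves fluid from $j$ to $l$. Since $\partial\Gamma/\partial f_{jl}=p_l-p_j$ on each edge, the cost rate changes by $b(p_l-p_j)+O(b^2)$, uniformly over bounded states.

\emph{Rerunning a fluid network.} Let the stations in a set $J$ have bounded capacities $\gamma_l(t)\ge0$, with integrals $C_l$. Let $N_l$ be the cumulative input to $l$ from outside $J$, including its initial content. Let $\Phi_{lj}(y)$ be the part of the first $y$ units leaving $l$ that goes to $j$. The functions $N_l$ and $\Phi_{lj}$ are non-decreasing and Lipschitz. If every non-empty station works at capacity, the cumulative outputs are a fixed point of
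\[
(\mathcal TD)_l(t):=\min\Big\{C_l(t),\ \min_{s\le t}\Big[N_l(s)+\sum_{j\in J}\Phi_{jl}(D_j(s))+C_l(t)-C_l(s)\Big]\Big\},
\]
and conversely. The map is monotone in $D$ and in $\gamma$. So iteration from any $D$ with $\mathcal TD\ge D$, such as $D=0$, increases to a fixed point.

\emph{Serving extra fluid.} Extra fluid can be run through the unused capacities $\gamma_l=(1-\varphi_l)\mu_l$, with a fixed routing matrix $\pi$. This raises $\varphi_l$ by some $\chi_l\in[0,1-\varphi_l]$ and adds the flows $\chi_l\mu_l\pi_{lj}$. The combined control is admissible for the combined path. Since $\ell$ is subadditive, the cost rate rises by at most $\sum\chi_l\mu_l\pi_{lj}\log(\pi_{lj}/P_{lj})$. For $\pi=P$ this is zero.

\begin{lemma}
\label{lem:first}
The state of a minimizer has the following properties, up to null sets.
\begin{enumerate}
\item[(i)] $0\le p\le q\le\kappa$.
\item[(ii)] On each busy period of $j$, the function $p_j=q_j$ is constant if $j\ne i$, and has slope $-\vartheta$ if $j=i$.
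\item[(iii)] Let $(\alpha,\beta)$ be a busy period of $j$ and let $\eps>0$. Then $p_j\le\min(A_j,M_j)+\eps$ on a subset of $(\beta-\eps,\beta)$ of positive measure, and $q_j\ge\max(B_j,M_j)-\eps$ on a subset of $(\alpha,\alpha+\eps)$ of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $p_j<0$ on a set of positive measure. Pass to a subset on which the state is bounded and $p_j$ is bounded away from zero. Pushing a small flow from $0$ to $j$ on this subset lowers the cost. Serve the extra fluid with $\pi=P$. This costs nothing and does not reduce the area, which contradicts minimality. Reversal gives $q\le\kappa$. In particular, all edge flows are bounded above and away from zero.

(ii) Let $\zeta$ be smooth with compact support in the busy period. Pushing $b\dot\zeta$ from $0$ to $j$ changes $\psi_j$ by $b\zeta$ and the cost by $b\int p_j\dot\zeta+O(b^2)$. Applying \eqref{eq:iso} for both signs of $b$ gives $\int p_j\dot\zeta=\vartheta1_{\{j=i\}}\int\zeta$.

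(iii) By reversal it suffices to prove the first statement. Suppose that it fails. Then, at almost every time just before $\beta$, either $p_j>A_j+\eps$ or $p_j>M_j+\eps$. In the second case $\dot\psi_j$ is bounded below by a positive constant, by \eqref{eq:vel}. But $\psi_j(\beta)=0$ and velocities are bounded. So, for all small $\delta$, the set $E:=\{t\in(\beta-\delta,\beta):p_j>A_j+\eps\}$ has measure at least $c_1\delta$, with $c_1>0$ independent of $\delta$.

Let $J:=\{l\ge1:\psi_l(\beta)=0\}$, and take $\delta$ so small that the other stations are non-empty on $[\beta-\delta,\beta]$. On this window, the cumulative outputs $D$ of $J$ are a fixed point of $\mathcal T$. The capacities are $\gamma_l=\mu_le^{A_l-p_l}$, and $\Phi$ is read off from the flows of $\psi$. Since $\gamma_l=\mu_l$ whenever $\varphi_l<1$, the cost incurred at station $l\in J$ is
\begin{equation}
\label{eq:split}
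\int\ell(\gamma_l,\mu_l)\,dt+\int_0^{D_l(\beta)}\sum_{l'}\Phi_{ll'}'(y)\log\frac{\Phi_{ll'}'(y)}{P_{ll'}}\,dy .
\end{equation}

On $E$ we have $\gamma_j<\mu_je^{-\eps}$. Raise $\gamma_j$ to $\mu_j$ on $E$, and iterate the new map from $D$ to obtain outputs $\hat D\ge D$. Under $\psi$, each station in $J$ has passed on all of its input by time $\beta$. By induction, every iterate is therefore bounded by $D(\beta)$, so $\hat D(\beta)=D(\beta)$. The stations outside $J$ keep their outflows and receive their input earlier, so they remain non-empty.

The new path agrees with $\psi$ at both ends of the window. Its cost at $l\in J$ is at most \eqref{eq:split} with the new capacity, and the second term there is unchanged. So the cost falls by at least $c_1\delta\,\ell(\mu_je^{-\eps},\mu_j)$, while the area changes by $O(\delta^2)$. This contradicts \eqref{eq:iso} for small $\delta$.
\end{proof}

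\begin{lemma}
\label{lem:mono}
Outside a null set of times, every coordinate of $\sigma(t)+\vartheta\tau(t)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
Discard the null set on which the state is undefined or Lemma~\ref{lem:first}(i)--(ii) fails. Apply Lemma~\ref{lem:max} to the pairs
\[
\big(\sigma(t),\ \sigma(t')+\vartheta(\tau(t')-\tau(t))\big),\qquad t<t'.
\]
Fix $j$ and a pair. If $t$ and $t'$ lie in the same busy period of $j$, then $\Delta p_j=\Delta q_j\le0$ by Lemma~\ref{lem:first}(ii).

Otherwise, choose $t\le s<s'\le t'$ as follows. If $j$ is empty at $t$, let $s=t$. If not, let $s$ be a time given by Lemma~\ref{lem:first}(iii) near the end of the busy period containing $t$. Likewise, let $s'$ be $t'$ or a time near the start of the busy period containing $t'$. Since $\min(A_j,M_j)\le\max(B_j,M_j)$, in all cases
\begin{align*}
p_j&\le\min(A_j,M_j)+\eps, & q_j&\le\max(B_j,M_j)+\eps &&\text{at time }s,\\
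p_j&\ge\min(A_j,M_j)-\eps, & q_j&\ge\max(B_j,M_j)-\eps &&\text{at time }s'.
\end{align*}
On a busy period of $j$, the function $p_j+\vartheta\tau$ is non-decreasing. So passing from $(t,t')$ to $(s,s')$ does not decrease $\Delta p_j$ or $\Delta q_j$. Adding $b\ge0$ to a state raises $A_j$ and $B_j$ by at most $b$. Hence the pair $(s,s')$ satisfies
\[
\Delta p_j\le\max(\Delta A_j,\Delta M_j)+2\eps,\qquad \Delta q_j\le\max(\Delta B_j,\Delta M_j)+2\eps .
\]
As $\eps$ is arbitrary, the hypothesis of Lemma~\ref{lem:max} holds.
\end{proof}

From now on we use the right-continuous version of $\sigma$, which has left limits. The next lemma says that server $i$ is never sped up.

\begin{lemma}
\label{lem:slow}
$U(\sigma(t))\ge0$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $p_i<A_i$ at time $t_0$. Let $\beta\in(t_0,\infty)$ be the first later time at which $p_i\ge A_i$. By Lemma~\ref{lem:mono}, $A_i+\vartheta\tau$ is non-decreasing. We obtain a contradiction by showing that $p_i+\vartheta\tau$ is non-increasing on $[t_0,\beta]$.

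By \eqref{eq:bal}, $\varphi_i=1$ almost everywhere on $(t_0,\beta)$. So the variation in the proof of Lemma~\ref{lem:first}(ii) is admissible there for $\zeta\ge0$ and $b>0$. It shows that $p_i(t)+\vartheta t$ is non-increasing on $[t_0,\beta)$, and hence so is $p_i+\vartheta\tau$. It remains to prove that $p_i(\beta)\le p_i(\beta-)$.

Write $(p^+,q^+)=\sigma(\beta)$ and $J:=\{j:p_j^+<q_j^+\}$. Just after $\beta$, each $j\in J$ is empty and has unused capacity bounded away from zero. By \eqref{eq:bal}, $p^+_j=A_j(p^+)$, so $\pi_{jl}:=P_{jl}e^{p^+_l-p^+_j}$ is a probability vector in $l$. For $j\notin J$, $\varphi_j(t)\to1$ as $t\downarrow\beta$. Fix a small $b>0$, let $\delta\downarrow0$, and modify the path as follows.
\begin{enumerate}
\item On $(\beta-\delta,\beta)$, push the flow $b$ from $0$ to $i$. This leaves $b\delta$ extra fluid at $i$, at cost $b\delta\,p_i(\beta-)+O(b^2\delta)+o(\delta)$.
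\item On $(\beta,\beta+\delta)$, set $\varphi_j=1$ for $j\notin J$ without changing the flows. This costs $o(\delta)$, and allows these stations to hold extra fluid.
\item Serve the extra fluid that is in $J$, using the routing $\pi$. Each unit moved from $j$ to $l$ costs at most $p_l^+-p_j^+$. The routing is transient, so the total work is $O(b\delta)$. For small $b$, none is left in $J$ at time $\beta+\delta/2$.
\item On $(\beta+\delta/2,\beta+\delta)$, push the remaining extra fluid to $0$ at constant rates. Each unit removed from $j$ costs $-p_j^+$, up to a total error $O(b^2\delta)+o(\delta)$.
\end{enumerate}
The main terms in steps 3 and 4 telescope to $-b\delta\,p_i^+$. The new path rejoins $\psi$ and has no less area. Hence $b(p_i(\beta-)-p_i^+)+O(b^2)\ge0$, and we let $b\downarrow0$.
\end{proof}

Define the largest future value of the adjoint variable of station $i$ by
\[
\bar\eta(t):=\sup\{p_i(s):s\ge t,\ \psi_i(s)>0\},\qquad\sup\emptyset:=0 .
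\]
Let $\Omega:=\{t:\psi_i(t)>0,\ p_i(t)=\bar\eta(t)\}$ be the set of times at which a level is visited for the last time.

\begin{lemma}
\label{lem:future}
If $\psi_i(t)>0$, then $\sigma(t)\le e(\bar\eta(t))$. Moreover,
\begin{equation}
\label{eq:key}
\vartheta\int_\Omega U(\sigma(t))\,dt\ge\int_0^{\kappa_i}U(e(\eta))\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_\infty:=\sup\{t:\psi_i(t)>0\}$. Comparison with the state $(0,\kappa)$ at very early and very late times, using Lemma~\ref{lem:mono}, gives
\begin{equation}
\label{eq:ends}
q(s)\ge\kappa-\vartheta\tau(s),\qquad p(s)\le\vartheta(\tau(t_\infty)-\tau(s)).
\end{equation}
In particular, $p=0$ after $t_\infty$. If $s<t_\infty$, there are times $s'>s$ with $\psi_i(s')>0$ and $\tau(s')-\tau(s)$ arbitrarily small. Lemma~\ref{lem:mono} therefore gives $q_i(s)\le\bar\eta(s)$.

Fix $t$ with $\psi_i(t)>0$, and write $e(\bar\eta(t))=(p^e,q^e)$. Apply Lemma~\ref{lem:max} to the pairs $(\sigma(s),e(\bar\eta(t)))$, for $s\in[t,t_\infty)$ outside the null set. We have just seen that $\Delta p_i,\Delta q_i\le0$. Let $j\ne i$.

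If $\Delta p_j>0$, then $p^e_j<\kappa_j$. Since $B_j\le\kappa_j$, it follows from \eqref{eq:fix} that $p^e_j\ge\min(A_j,M_j)$ at $e$. Similarly, if $\Delta q_j>0$, then $q_j^e\ge\max(B_j,M_j)$ at $e$. If $j$ is empty at $s$, then \eqref{eq:bal} gives the required inequality. If $j$ is busy at $s$, then $p_j(s)=q_j(s)>0$, so this busy period ends by time $t_\infty$. By Lemma~\ref{lem:first}(ii)--(iii), we may move $s$ towards its end without changing $\Delta p_j$ or $\Delta q_j$, and there the required inequality holds up to $\eps$. Lemma~\ref{lem:max} and right-continuity give the first claim.

The bounds $q_i\le\bar\eta$ and \eqref{eq:ends}, with Lemma~\ref{lem:mono}, show that
\[
0\le\bar\eta(t)-\bar\eta(t')\le\vartheta(\tau(t')-\tau(t))\qquad\text{for }t<t',
\]
and that $\bar\eta$ falls from $\kappa_i$ to $0$. It is constant near any busy time of $i$ outside $\Omega$. Hence $0\le-\dot{\bar\eta}\le\vartheta1_\Omega$ almost everywhere. For $t\in\Omega$, the states $\sigma(t)\le e(\bar\eta(t))$ have the same $p_i$, so $U(\sigma(t))\ge U(e(\bar\eta(t)))\ge0$. The change of variables $\eta=\bar\eta(t)$ gives \eqref{eq:key}.
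\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Regard $\mu=\mu_i\in(\lambda_i,\infty)$ as a variable. The throughputs, and the numbers $\kappa_j$ with $j\ne i$, do not depend on it. The minimizer in \eqref{eq:h} is unique, so the envelope theorem gives $\partial h(\eta)/\partial\mu=U(e(\eta))$. Since $h(\kappa_i)=0$, the function $k(\mu)$ is locally Lipschitz and differentiable, with
\[
k'(\mu)=\int_0^{\kappa_i}U(e(\eta))\,d\eta\ge0 .
\]

Let $\psi$ be a minimizer for the rate $\mu$. On $\{\psi\ne0\}$, use its controls in the network with rate $\mu'$. The output of station $i$ is $\mu\varphi_i(1-U)$, so
\begin{equation}
\label{eq:hom}
K(\mu')\le I^{\mu'}(\psi)\le K(\mu)+\int_{\{\psi\ne0\}}\varphi_i\Big(\mu'-\mu-\mu(1-U)\log\frac{\mu'}\mu\Big)\,dt .
\end{equation}
Since $0\le U\le1$, the integral is $O(|\mu'-\mu|)\,|\{\psi\ne0\}|$. By \eqref{eq:upper} and Lemma~\ref{lem:exist} applied at $\mu'$, the measure $|\{\psi\ne0\}|$ is bounded for $\mu$ near any fixed $\mu'$. So $K$ is locally Lipschitz.

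Equality holds in \eqref{eq:hom} at $\mu'=\mu$. Wherever $K$ is differentiable, Lemmas~\ref{lem:slow} and~\ref{lem:future} and \eqref{eq:upper} therefore give
\begin{equation}
\label{eq:ode}
K'(\mu)=\int\varphi_iU\,dt\ge\int_\Omega U\,dt\ge\frac{2k'(\mu)}{K(\mu)}\ge\frac{k'(\mu)}{\sqrt{k(\mu)}} .
\end{equation}
Thus $K-2\sqrt k$ is non-decreasing in $\mu$. It is non-positive, and $k\to0$ as $\mu\downarrow\lambda_i$. Hence $K=2\sqrt k$, and $\psi^*$ is a minimizer.

We turn to uniqueness. Now $K$ is differentiable everywhere, $\vartheta=\sqrt k$, and equality holds throughout \eqref{eq:ode} for every minimizer. So $U=0$ on the open set $\{\psi_i>0\}\setminus\Omega$. Suppose that this set contains an interval. For $t<t'$ in it, put $\delta=\vartheta(t'-t)$ and let $\Delta$ compare $\sigma(t)$ with $\sigma(t')$. All coordinates satisfy $\Delta\le\delta$ by Lemma~\ref{lem:mono}, while $\Delta A_i=\Delta p_i=\delta$. So $\Delta p_l=\delta$ for every successor $l$ of $i$. A station $l\ne i$ with this property for all $t<t'$ is empty on the interval, by Lemma~\ref{lem:first}(ii). Then \eqref{eq:bal} gives $\Delta A_l=\delta$, and the property passes to the successors of $l$. It eventually reaches node $0$, which is impossible.

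Therefore $p_i=\bar\eta=\kappa_i-\vartheta\tau$ at all busy times of $i$, and there $\sigma\le e(p_i)$. The system \eqref{eq:fix} is invariant under reversal, so the same argument for the reversed minimizer gives $\sigma\ge e(p_i)$. Thus $\sigma=e(p_i)$ almost everywhere on $\{\psi_i>0\}$. Integrating $\dot\psi_i=-h'(p_i)\dot\tau$ gives $\psi_i=h(\kappa_i-\vartheta\tau)/\vartheta$. As $h>0$ on $(0,\kappa_i)$, station $i$ has exactly one busy period. After a time shift it is $(0,T^*)$.

On $[0,T^*]$, the difference $z=\psi-\psi^*$ is constant. Each $\psi_j^*$ vanishes somewhere on this interval, because the times with $V_j<0$ precede those with $V_j>0$. So $z\ge0$. By \eqref{eq:cost} and Lemma~\ref{lem:state}, $I(\psi)-2\sqrt k$ is the sum of three non-negative terms: $\kappa\cdot z$, the cost after $T^*$, and the reversed cost before $0$. All three must vanish, so $\psi=\psi^*$.
\end{proof}

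\begin{proof}[Proof of Theorem~\ref{thm:cond}]
By Theorem~\ref{thm:main}, the conditioning event has probability $e^{-(K+o(1))n}$. Call an event negligible if its probability is $O(e^{-K''n})$ for some $K''>K$. Let $N=\lceil2T/\E\xi_1\rceil=O(n^2)$. For large $L_0$, outside a negligible event, the first $N$ cycles cover $[0,T]$ and each has length at most $L_0n$. Over-estimation then implies $\max_{k\le N}\Sigma_k\ge n^2-O(n)$.

Let $\delta\in(0,1)$ and $y=(1-\delta)n^2$. Take $K\sqrt{1-\delta}<K'<K$ and $\theta=K'/\sqrt y$. If $Y_1\le y$, then $\theta Y_1\le K'(Y_1^+)^{1/2}$. So Theorem~\ref{thm:general}(i) and $\E Y_1=0$ give $\E[e^{\theta Y_1};Y_1\le y]\le1+O(\theta^2)$. By the maximal inequality for supermartingales,
\[
\Prob\Big\{\max_{k\le N}\Sigma_k\ge n^2-O(n),\ \max_{k\le N}Y_k\le y\Big\}\le\exp\Big(-\frac{K'n}{\sqrt{1-\delta}}+O(1)\Big),
\]
which is negligible. So we may assume that one of the $N$ cycles has area above $(1-\delta)n^2$.

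A cycle reaches height $\eps n$ with probability at most $e^{-c_2n}$, for some $c_2=c_2(\eps)>0$, because it must either be long or contain many arrivals in a short time. Choose $\delta$ so that $K\sqrt{1-\delta}+c_2>K$. By independence, it is negligible that any other of the $N$ cycles reaches that height.

Let $L$ be $L_0$ plus the length of the support of $\psi^*$. Consider the paths on $[0,L]$ that have $\int_0^{L_0}\psi_i\ge1-\delta$ and are at uniform distance at least $\eps$ from every shift of $\psi^*$ supported in $[0,L]$. By Theorem~\ref{thm:var} and goodness of $I$, the infimum of $I$ over the closure of this set exceeds $K$ when $\delta$ is small. Apply the LDP from the start of each of the $N$ cycles. Outside a negligible event, the rescaled path is within $\eps$ of such a shift on the window of length $Ln$ that begins with the large cycle. All times outside this window belong to other cycles.
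\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The two extremes}

Proposition~\ref{prop:eff}(iii) gives
\[
\frac{4\lambda_iw(\kappa_i)}{G_{ii}}\le K_i^2\le4\lambda_iw(\kappa_i).
\]
The upper bound is the value for an isolated M/M/1 queue with the same stationary law. On the logarithmic scale, feedback therefore never makes over-estimation less likely. If customers cannot return to $i$, then $G_{ii}=1$ and the bounds coincide.

The lower bound is attained when $i$ is a most heavily loaded station. Indeed, define a state by
\[
e^{p_j}-1=(e^\eta-1)G_{ji}/G_{ii},\qquad e^{\kappa_j-q_j}-1=(e^{\kappa_i-\eta}-1)\tilde G_{ji}/\tilde G_{ii},
\]
where $\tilde G$ belongs to the reversed network. If $\kappa_j\ge\kappa_i$ for all $j$, then $A_j=p_j\le\eta\le q_j=B_j$ for $j\ne i$. So this state is $e(\eta)$, and \eqref{eq:bilinear} gives $h=g/G_{ii}$. The function $g/G_{ii}$ also appears in the Lyapunov functions of Ignatiouk-Robert and Tibi \cite{IRT12}.

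\subsection{Two stations: filling a reservoir first}

We prove Proposition~\ref{prop:two}. Here $i=1$, $A_2=\eta$ and $B_2=\eta-\Delta$. By \eqref{eq:fix}, $p_2=q_2=\Pi_2(\eta-\Delta/2)$. With $z=\eta-p_2$,
\[
h(\eta)=\nu(e^\eta-1)(e^{\kappa_1-\eta}-1)+\mu_2(e^z-1)(e^{\Delta-z}-1),\qquad V_2=\mu_2(e^{\Delta-z}-e^z).
\]
As $\eta$ falls from $\kappa_1$ to $0$, the variable $z$ falls from $\Delta$ to $\Delta/2$, stays there over an interval of length $\kappa_2$, and then falls to $0$. Since $\int_0^\kappa(e^z-1)(e^{\kappa-z}-1)\,dz=w(\kappa)$, integration gives the stated constant.

By \eqref{eq:psistar}, station $2$ holds $\mu_2(e^{\Delta/2}-1)^2/\sqrt k$ units of fluid when station $1$ begins to grow. It releases them, remains empty without idling while $z=\Delta/2$, and then regains the same amount. \qed

\medskip

For instance, take $\nu=1$, $\alpha=0.8$, $\mu_1=10$ and $\mu_2=5$, so that the loads are $0.5$ and $0.8$. Then $K_1\approx1.035$. Treating station $1$ as an M/M/1 queue would give $1.260$, and treating the feedback as instantaneous would give $0.564$.

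\subsection{Three stations: why verification fails}
\label{sec:loop}

Replace station $2$ in the previous example by stations $2$ and $3$ in series, with $\kappa_2=\kappa_3=\kappa_1-\Delta$. When no projection in \eqref{eq:fix} is active,
\[
p_2=q_2=\eta-2\Delta/3,\qquad p_3=q_3=\eta-\Delta/3 .
\]
Fluid is worth more at station $3$ than at station $2$. Keep $\theta_2=p_2$ and $\theta_3=p_3$, and let $\alpha\uparrow1$ with $\lambda_1$ and the loads fixed. Then, with $\varphi_2=\varphi_3=1$,
\[
\min_{\theta_1}\max_{\varphi_1}H^\varphi(\theta)\to2\mu_2\big(\cosh(\Delta/3)-1\big)>0 .
\]
So, while station $1$ is empty, $p\cdot\psi$ can grow faster than cost accrues. Using $p(\eta)$ as a test function therefore does not exclude paths with several busy periods. Theorem~\ref{thm:var} shows that they are nevertheless never optimal.

\section{Discussion}

Theorem~\ref{thm:general} applies to any holding cost and to any scheduling policy for which its two assumptions hold, but in that generality the constant remains variational. The explicit solution uses two features of Jackson networks: monotonicity, and the time reversal that comes with product form. It also uses the fact that a single queue is observed, so that one adjoint variable drives all the others. We do not know a comparable formula for arbitrary weighted sums of queue-lengths, or for non-exponential service times. Nor do we know whether, without product form, several busy periods of one station can be more likely than a single long one.

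\begin{thebibliography}{99}
\small
\bibitem{ADM14} M. Arendarczyk, K. D\k{e}bicki and M. Mandjes, On the tail asymptotics of the area swept under the Brownian storage graph, \emph{Bernoulli} 20 (2014), 395--415.
\bibitem{AD99} R. Atar and P. Dupuis, Large deviations and queueing networks: methods for rate function identification, \emph{Stochastic Process. Appl.} 84 (1999), 255--296.
\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart, Sample-path large deviations for unbounded additive functionals of the reflected random walk, arXiv:2003.14381.
\bibitem{BGM13} J. Blanchet, P. Glynn and S. Meyn, Large deviations for the empirical mean of an M/M/1 queue, \emph{Queueing Syst.} 73 (2013), 425--446.
\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux and P. Petit, Large deviations at the transition for sums of Weibull-like random variables, arXiv:2007.08164.
\bibitem{CM91} H. Chen and A. Mandelbaum, Discrete flow networks: bottleneck analysis and fluid approximations, \emph{Math. Oper. Res.} 16 (1991), 408--446.
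\bibitem{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{DM10} K. R. Duffy and S. P. Meyn, Most likely paths to error when estimating the mean of a reflected random walk, \emph{Perform. Eval.} 67 (2010), 1290--1303.
\bibitem{DM14} K. R. Duffy and S. P. Meyn, Large deviation asymptotics for busy periods, \emph{Stoch. Syst.} 4 (2014), 300--319.
\bibitem{DE95} P. Dupuis and R. S. Ellis, The large deviation principle for a general class of queueing systems I, \emph{Trans. Amer. Math. Soc.} 347 (1995), 2689--2751.
\bibitem{FMMS93} G. Fayolle, V. A. Malyshev, M. V. Menshikov and A. F. Sidorenko, Lyapounov functions for Jackson networks, \emph{Math. Oper. Res.} 18 (1993), 916--927.
\bibitem{FM05} R. D. Foley and D. R. McDonald, Large deviations of a modified Jackson network: stability and rough asymptotics, \emph{Ann. Appl. Probab.} 15 (2005), 519--541.
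\bibitem{IR00} I. Ignatiouk-Robert, Large deviations of Jackson networks, \emph{Ann. Appl. Probab.} 10 (2000), 962--1001.
\bibitem{IRT12} I. Ignatiouk-Robert and D. Tibi, Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks, arXiv:1206.3066.
\bibitem{Kelly79} F. P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley, 1979.
\bibitem{Meyn06} S. P. Meyn, Large deviation asymptotics and control variates for simulating large functions, \emph{Ann. Appl. Probab.} 16 (2006), 310--339.
\bibitem{Nag69} A. V. Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I and II, \emph{Theory Probab. Appl.} 14 (1969), 51--64 and 193--208.
\bibitem{PW18} E. Perfilev and V. Wachtel, Local asymptotics for the area under the random walk excursion, \emph{Adv. in Appl. Probab.} 50 (2018), 600--620.
\bibitem{Puh07} A. A. Puhalskii, The action functional for the Jackson network, \emph{Markov Process. Related Fields} 13 (2007), 99--136.
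\bibitem{Puh26} A. A. Puhalskii, Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks, arXiv:2611.12283.
\end{thebibliography}

\end{document}
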